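\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\as}{a_\mu({\rm SUSY})}

\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript\\
\vskip .5in
{\Large\bf No-Scale Scenarios and the Gaugino Sign Measured by the
Muon Anomalous Magnetic Moment}
\end{center}
\vskip .4in

\begin{abstract}
The muon anomalous magnetic moment $a_\mu$ and $b\to s\gamma$ have been
used to infer the sign of $M_2M_3$ in no-scale models. We let the three
real gaugino masses be arbitrary and prove a sign rule for the leading
one-loop supersymmetric contribution to $a_\mu$. Once its magnitude
exceeds $a_*=3m_\mu^2\tan\beta/[32\pi^2(\mu^2+m_L^2)]$, where $m_L$ is the
left-handed smuon mass, its sign is that of $M_1\mu(\mu^2-m_L^2)$,
whatever the sign of $M_2$. The coefficient in $a_*$ is within a factor
1.6 of the best possible one. Under stated bounds on the Yukawa couplings
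we also prove $\mu^2+m_L^2\geq m_{\tilde t}^2/4$ for a stop mass
$m_{\tilde t}\geq2$ TeV. Hence
$a_*\leq 8.5\times10^{-10}\,(\tan\beta/50)(5\ {\rm TeV}/m_{\tilde t})^2$,
independently of the slepton masses. Above this threshold, the correlation
of $a_\mu$ with the stop--higgsino amplitude for $b\to s\gamma$ measures
the sign of $M_1M_3$ rather than that of $M_2M_3$, provided for example
that the gluino is the heaviest gaugino. With the current standard-model
predictions, the data fix neither sign.
\end{abstract}
\end{titlepage}

The relative signs of the gaugino masses $M_1$, $M_2$ and $M_3$ carry
information on how supersymmetry (SUSY) breaking reaches the minimal
supersymmetric standard model (MSSM). They have little effect on the mass
spectrum, but they control the signs of chirality-flipping loop
amplitudes. The best known examples are the muon anomalous magnetic moment
$a_\mu$ and the decay $b\to s\gamma$.

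Komine, Moroi and Yamaguchi \cite{KMY} combined these two quantities in
no-scale models, in which all scalar masses are generated from the gaugino
masses. The excess in $a_\mu$ reported at that time required $M_2\mu>0$ if
the chargino loop dominates, where $\mu$ is the higgsino mass. The
$b\to s\gamma$ rate favored $M_3\mu>0$, through the stop trilinear
coupling $A_t$. They concluded that $M_2M_3>0$ is preferred, and supported
this numerically for four choices of the gaugino mass ratios, all with
$M_1M_2>0$.

The experimental situation has since changed. A Higgs boson at 125 GeV
points to stops of several TeV unless their mixing is large
\cite{Slavich}. The final Fermilab measurement \cite{FNAL}, compared with
the lattice-based standard-model prediction \cite{WP25}, gives
\begin{equation}
 \Delta a_\mu=(3.8\pm6.3)\times10^{-10},
 \label{data}
\end{equation}
whereas the earlier dispersive prediction \cite{WP20} would give
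$(26.2\pm4.5)\times10^{-10}$. The measured
$Br(b\to s\gamma)=(3.49\pm0.19)\times10^{-4}$ agrees with the predicted
$(3.54\pm0.14)\times10^{-4}$ \cite{Misiak}. Light smuons together with
heavy stops require strongly non-universal gaugino masses, and chargino
dominance can then no longer be assumed.

It is known that the pure bino loop dominates for very heavy higgsinos,
and that a bino--higgsino loop of the opposite sign dominates for very
heavy left-handed sleptons \cite{Moroi,Cho,Endo}. Bach {\it et al.}\
\cite{Bach} mapped the transitions between these regimes numerically on
slices of the parameter space, for both signs of $M_2$. A bino loop
overcoming a wino loop of opposite sign was noted in gauge mediation in
Ref.~\cite{GU}. No-scale and related models with non-universal gaugino
masses have been studied by scans \cite{GNSU,HYY,Cox,FK}. These results
concern limits, slices or sampled points. We know of no earlier sign rule
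that holds for all gaugino mass ratios.

The aim of this paper is to prove such a rule. We first show that above an
explicit threshold the sign of $\as$ is set by the bino mass. We then
bound the threshold in terms of the stop mass, and finally relate the sign
of $A_t$ to that of $M_3$. No assumption on dark matter or on the lightest
superparticle is made. All numbers below are evaluations of closed-form
expressions.

We adopt the boundary conditions of Ref.~\cite{KMY}, which follow from a
K\"ahler potential of the no-scale type \cite{noscale}. The scalar masses
(including those of the Higgs doublets) and the $A$-terms vanish at
$M_{\rm bc}=2\times10^{16}$ GeV. The gaugino masses, $\mu$ and $B$ are real
and otherwise free. We use the one-loop renormalization group (RG)
equations \cite{Martin}. Masses without an argument are running masses at
$Q=3$ TeV. The RG variable is $t=\ln(Q'^2/Q^2)$, which runs from $0$ up to
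$T=59$ at $Q'=M_{\rm bc}$. For $\gamma_i=g_i^2/16\pi^2$ we take
\begin{equation}
 \gamma_1^{-1}=710-\tfrac{33}{5}t,\qquad
 \gamma_2^{-1}=395-t,\qquad
 \gamma_3^{-1}=158+3t ,
 \label{gauge}
\end{equation}
so that $g_2^2=0.400$ and $g_Y^2=\frac35g_1^2=0.133$ at $Q$.

Since $M_i(t)\propto\gamma_i(t)$, the soft masses of the smuons are
\begin{equation}
\begin{aligned}
 m_R^2&=\tfrac{2}{11}(r_1^2-1)M_1^2=0.710\,M_1^2,\\
 m_L^2&=\tfrac32(r_2^2-1)M_2^2+\tfrac14m_R^2=0.573\,M_2^2+0.1775\,M_1^2,
\end{aligned}
\label{sleptons}
\end{equation}
where $r_i=\gamma_i(T)/\gamma_i(0)$. The only property of this spectrum
needed for the sign rule is
\begin{equation}
 m_R\leq|M_1|\leq\tfrac52\,m_L .
 \label{order}
\end{equation}
It holds for every $M_2$ when $2.13\leq r_1\leq2.54$. This includes both
our value $r_1=2.21$ and the weak-scale value $r_1\simeq2.4$.

Throughout, $\as$ means the $\tan\beta$-enhanced one-loop contribution at
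leading order in $m_Z$ over the superparticle masses. It is given by
\cite{Moroi,Cho} (see Eq.~(16) of Ref.~\cite{Bach})
\begin{equation}
 \frac{\as}{N}=\sgn(M_2\mu)\,g_2^2\,W
 +\sgn(M_1\mu)\,g_Y^2\,(B_L+B_{LR}-B_R),
 \label{amu}
\end{equation}
where $N=m_\mu^2\tan\beta/16\pi^2$ and
\begin{align*}
 W&=\frac{|M_2\mu|}{m_L^4}\,(2F_a-F_b)
   \Big(\frac{M_2^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big),&
 B_L&=\frac{|M_1\mu|}{m_L^4}\,
   F_b\Big(\frac{M_1^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big),\\
 B_{LR}&=\frac{2|\mu|}{|M_1|^3}\,
   F_b\Big(\frac{m_L^2}{M_1^2},\frac{m_R^2}{M_1^2}\Big),&
 B_R&=\frac{2|M_1\mu|}{m_R^4}\,
   F_b\Big(\frac{M_1^2}{m_R^2},\frac{\mu^2}{m_R^2}\Big).
\end{align*}
Here $F_{a,b}(x,y)=[f_{a,b}(x)-f_{a,b}(y)]/(y-x)$, with
\begin{equation}
\begin{aligned}
 f_a(x)&=\frac{(x-1)(x-3)+2\ln x}{2(x-1)^3}
       =\int_0^\infty\frac{du}{(1+u)^3(u+x)},\\
 f_b(x)&=\frac{x^2-1-2x\ln x}{2(x-1)^3}
       =\int_0^\infty\frac{u\,du}{(1+u)^3(u+x)} .
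\end{aligned}
\label{loop}
\end{equation}
The integral forms follow from partial fractions. Those of $F_{a,b}$ have
one more factor $1/(u+y)$.

Let us now state the sign rule. Define $\Lambda^2=\mu^2+m_L^2$, and let
$\sigma=\sgn(M_1\mu)$ for $|\mu|\geq m_L$ and $\sigma=-\sgn(M_1\mu)$ for
$|\mu|<m_L$. {\em For every spectrum satisfying (\ref{order}), and for any
magnitude and sign of $M_2$,}
\begin{equation}
 \sigma\,\as\geq-a_*,\qquad
 a_*=\frac{3N}{2\Lambda^2}
 =1.06\times10^{-10}\,\tan\beta\,\Big(\frac{1\ {\rm TeV}}{\Lambda}\Big)^2 .
 \label{main}
\end{equation}
Thus $\as$ has the sign $\sigma$ whenever $|\as|>a_*$. This does not follow
from smallness of the wino loop, since $\Lambda^2W$ is unbounded for light
sleptons. The point is that (\ref{order}) forces the bino loop to grow
faster.

To prove (\ref{main}), we first bound $W$ and $B_L$. Put
$x=M_2^2/m_L^2$, $y=\mu^2/m_L^2$ and $\phi_x(u)=\sqrt x/(u+x)$. Then
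\begin{equation}
 m_L^2W=\int_0^\infty\kappa\,\phi_x\phi_y\,du,\qquad
 \kappa(u)=\frac{2-u}{(1+u)^3}.
\end{equation}
The kernel changes sign once, from positive to negative at $u=2$, and
$\int\kappa\,du=1/2$. Since $\phi_x\phi_y$ decreases,
$m_L^2W\geq\phi_x(2)\phi_y(2)/2\geq0$. For upper bounds we use the
Cauchy--Schwarz inequality and $\int\phi_x^2\,du=1$. From $|\kappa|\leq2$
we get $m_L^2W\leq2$. From $\phi_y\leq1/\sqrt y$ and
$\int\kappa^2du=19/30<0.8^2$ we get $m_L^2W\leq0.8/\sqrt y$. The quantity
$m_L^2B_L$ is an integral of the same form with kernel $u/(1+u)^3$, and
each $\phi$ is at most $1/(2\sqrt u)$. Therefore
\begin{equation}
 0\leq W\leq\min\Big(\frac{2}{m_L^2},\frac{0.8}{m_L|\mu|}\Big),\qquad
 0\leq B_L\leq\frac{1}{8m_L^2}.
 \label{WB}
\end{equation}

Next we compare the two remaining bino loops. With
$\rho=m_R^2/M_1^2\leq1$, a rescaling of the integration variable gives
\begin{equation}
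 B_{LR}=\frac{2|\mu|}{|M_1|}\int_0^\infty\frac{w(v)\,dv}{M_1^2v+m_L^2},
 \qquad
 B_R=\frac{2|\mu|}{|M_1|}\int_0^\infty\frac{\tilde w(v)\,dv}{M_1^2v+\mu^2},
 \label{BB}
\end{equation}
where
\begin{equation*}
 w=\frac{v}{(1+v)^3(v+\rho)},\qquad
 \tilde w=\frac{\rho\,v}{(1+v)(v+\rho)^3}.
\end{equation*}
The substitution $v\to\rho/v$ shows that the two weights have the same
integral, $f_b(\rho)$. Their ratio $\tilde w/w=\rho(1+v)^2/(v+\rho)^2$ is
non-increasing. Hence $D(v)=\int_0^v(\tilde w-w)\,dv'$ is non-negative and
vanishes at infinity. Adding and subtracting one term, and integrating by
parts, we obtain the exact decomposition $B_{LR}-B_R=P-E$, with
\begin{align}
 P&=\frac{2|\mu|(\mu^2-m_L^2)}{|M_1|}
   \int_0^\infty\frac{w\,dv}{(M_1^2v+m_L^2)(M_1^2v+\mu^2)},
 \label{P}\\
 E&=2|M_1\mu|\int_0^\infty\frac{D\,dv}{(M_1^2v+\mu^2)^2}.
\end{align}
The term $P$ changes sign exactly at $|\mu|=m_L$.

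The remainder $E$ stays bounded however light the bino is. Apply
$\xi/(1+\xi^2)^2\leq3\sqrt3/16$ with $\xi=\sqrt v\,|M_1/\mu|$, and
integrate by parts again:
\begin{equation}
 0\leq\mu^2E\leq\frac{3\sqrt3}{8}\int_0^\infty\frac{D\,dv}{\sqrt v}
 =\frac{3\sqrt3}{4}\int_0^\infty\sqrt v\,(w-\tilde w)\,dv
 \leq\frac{3\sqrt3\,\pi}{32}.
 \label{E}
\end{equation}
In the last step we used $w-\tilde w\leq(1+v)^{-3}$ and
$\int_0^\infty\sqrt v\,(1+v)^{-3}dv=\pi/8$. Numerically,
$g_Y^2\mu^2E<0.068$.

Consider first the case $|\mu|<m_L$. Here $P\leq0$, so that
$-\sigma\as/N\leq g_2^2W+g_Y^2B_L$. For $y\leq1$, the function
$(1+y)\min(2,0.8/\sqrt y)$ is largest at $y=0.16$, where it equals 2.32.
By (\ref{WB}),
\begin{equation}
 -\sigma\,\as\,\Lambda^2/N\leq2.32\,g_2^2+\tfrac14g_Y^2<0.97 ,
\end{equation}
which is stronger than (\ref{main}).

Now let $|\mu|\geq m_L$, and put $z=m_L/|\mu|$. The expression (\ref{P})
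is non-negative. As a function of the independent variables $\rho$ and
$|M_1|$, it decreases in both. By (\ref{order}), it is therefore at least
its value at $\rho=1$ and $|M_1|=\frac52m_L$:
\begin{equation*}
 \mu^2P\geq\frac{16}{125\,z^3}
 \big[F_b(0.16,1)-F_b(0.16/z^2,1)\big].
\end{equation*}
Equation~(\ref{loop}) gives $F_b(0.16,1)=0.1912$ and
$F_b(x,1)\leq1/(6x)$, so
\begin{equation}
 g_Y^2\mu^2P\geq\max\Big(0,\ \frac{0.00325}{z^3}-\frac{0.018}{z}\Big).
 \label{Plow}
\end{equation}
On the other hand, (\ref{amu}), (\ref{WB}) and (\ref{E}) imply
\begin{equation}
 -\sigma\,\as\,\Lambda^2/N\leq
 (1+z^2)\Big[\frac{0.32}{z}+0.068-g_Y^2\mu^2P\Big].
 \label{final}
\end{equation}
For $\frac14\leq z\leq1$ we drop $P$. What remains is convex in $z$, and
is below 1.44 and 0.78 at the two ends. For $z\leq\frac14$ we use
(\ref{Plow}) and
\begin{equation}
 \max_{z>0}\Big(\frac{0.338}{z}-\frac{0.00325}{z^3}\Big)
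 =\frac23\,\frac{0.338^{3/2}}{\sqrt{3\times0.00325}}<1.33 .
 \label{max}
\end{equation}
The right-hand side of (\ref{final}) is then below
$\frac{17}{16}(1.33+0.068)<1.49$. This completes the proof of
(\ref{main}).

The threshold cannot be lowered by much. Take the spectrum
(\ref{sleptons}) with $M_1M_2<0$, $M_2^2=0.1\,m_L^2$ and
$\mu^2=20\,m_L^2$, so that $M_1^2=5.31\,m_L^2$. In units of $m_L^{-2}$ one
has $W=0.1667$, $B_{LR}=0.165$, $B_L=0.027$ and $B_R=0.030$. This gives
$\sigma\as\simeq-0.95\,N/\Lambda^2$. The best coefficient in (\ref{main})
thus lies between 0.94 and 1.5.

Let us see how the argument of Ref.~\cite{KMY} fits in. If $M_1M_2>0$ and
$|\mu|\geq m_L$, every term except $E$ has the sign of $M_2\mu$, and
\begin{equation}
 \sgn(M_2\mu)\,\as\geq-0.068\,N/\mu^2 .
 \label{same}
\end{equation}
For $|\mu|=400$ GeV and $\tan\beta=10$ the right-hand side is
$-3\times10^{-10}$, small compared with the excess of $43\times10^{-10}$
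considered there. The inference $M_2\mu>0$ therefore extends to every
positive $M_1/M_2$ with $|\mu|\geq m_L$, without assuming chargino
dominance.

For $M_1M_2<0$ it fails. As an example, take $M_1=400$ GeV, $M_2=-500$ GeV
and $\tan\beta=10$, with $M_3>0$ chosen to give $\mu=+4$ TeV. Then
$m_L=414$ GeV and $m_R=337$ GeV, and the stau mixing term
$m_\tau\mu\tan\beta$ is about half of $m_Lm_R$. The term $B_{LR}$
contributes $11.4\times10^{-10}$. By (\ref{WB}) and (\ref{BB}), $W$ and
$B_R$ subtract at most $1.4\times10^{-10}$ and $0.3\times10^{-10}$. Hence
$\as>9\times10^{-10}$ and $M_3\mu>0$, although $M_2M_3<0$. This point only
illustrates the signs; we have not tested it against collider searches.

Next, let us show that $\Lambda$ cannot be small when the stops are heavy.
Either $\mu$ or $m_L$ can be small for suitable gaugino mass ratios, but
not both. Since large $\tan\beta$ is of most interest, we keep all three
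third-generation Yukawa couplings. Put $Y_f=y_f^2/16\pi^2$ and
$U_f(t)=\int_0^tY_f\,dt'$ for $f=t,b,\tau$. We assume
\begin{equation}
 y_t(0)\geq0.8,\qquad Y_b(t)\leq Y_t(t),\qquad
 U_t(T)\leq0.18,\qquad U_\tau(T)\leq0.15 .
 \label{yuk}
\end{equation}
The value 0.8 is typical of the top Yukawa coupling at 3 TeV. The last two
conditions say that the root-mean-square values of $y_t$ and $y_\tau$
along the flow do not exceed about 0.69 and 0.63. Let
$m_{\tilde t}^2=(m_{Q_3}^2+m_{U_3}^2)/2$, and impose the tree-level
conditions for electroweak symmetry breaking at $Q$, with $\tan\beta>1$.
{\em Then, for arbitrary gaugino masses and $m_{\tilde t}\geq2$ TeV,}
\begin{equation}
 \Lambda^2\geq\tfrac14m_{\tilde t}^2,\qquad
 a_*\leq8.5\times10^{-10}\,\Big(\frac{\tan\beta}{50}\Big)
 \Big(\frac{5\ {\rm TeV}}{m_{\tilde t}}\Big)^2 .
 \label{stop}
\end{equation}

To derive this, we separate the gauge and Yukawa parts of the soft masses
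in the usual way \cite{IL}. The doublets $H_u$, $H_d$ and $L$ have the
same gauge part, a fact that also underlies the sum rules used in
Ref.~\cite{KRS}. The hypercharge trace vanishes at all scales. Thus
\begin{equation}
\begin{gathered}
 m_{H_u}^2=m_L^2-3I_t,\qquad m_{H_d}^2=m_L^2-3I_b-I_\tau,\\
 2m_{\tilde t}^2=G_t-m_L^2-3I_t-I_b ,
\end{gathered}
\label{sum}
\end{equation}
where $G_f(t)=2\sum_ic_{fi}\int_t^T\gamma_iM_i^2\,dt'$. With a dot
denoting $d/dt$, the RG equations are
\begin{equation}
\begin{aligned}
 \dot Y_f&=Y_f\Big(\sum_gd_{fg}Y_g-\sum_ic_{fi}\gamma_i\Big),\\
 \dot A_f&=\sum_gd_{fg}Y_gA_g-\sum_ic_{fi}\gamma_iM_i,\\
 \dot I_f&=-Y_f\Big(G_f+A_f^2-\sum_gd_{fg}I_g\Big),
\end{aligned}
\label{rge}
\end{equation}
with $A_f(T)=I_f(T)=0$ and
\begin{equation*}
 d=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
 c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.
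\end{equation*}
In this convention positive universal gaugino masses give $A_t>0$.
Positivity of $m_A^2$ requires $m_{H_d}^2>m_{H_u}^2$. The minimization
condition is
$\mu^2+m_Z^2/2=-m_{H_u}^2+(m_{H_d}^2-m_{H_u}^2)/(\tan^2\beta-1)$. Hence, at
$t=0$,
\begin{equation}
 3I_b+I_\tau<3I_t,\qquad \Lambda^2\geq3I_t-m_Z^2/2 .
 \label{ewsb}
\end{equation}

Instead of solving (\ref{rge}), we introduce weights $p_f(t)$ that obey
the adjoint equations
\begin{equation}
\begin{aligned}
 \dot p_t&=-6Y_tp_t-Y_bp_b,\\
 \dot p_b&=-Y_tp_t-6Y_bp_b-3Y_\tau p_\tau,\\
 \dot p_\tau&=-Y_bp_b-4Y_\tau p_\tau,
\end{aligned}
\end{equation}
with $p(0)=(1,\,0.255,\,0.07)$. Differentiating $\sum_fp_fI_f$ gives
\begin{equation}
 \sum_fp_f(0)I_f(0)=\int_0^T\sum_fp_fY_f\,(G_f+A_f^2)\,dt .
 \label{dual}
\end{equation}
As long as $p_t>p_b>0$ and $p_\tau>0$, we have
$p_f\leq p_f(0)e^{-d_{ff}U_f}$. Inserting this into the adjoint equations
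and using (\ref{yuk}), we find
\begin{align*}
 p_t&\geq e^{-6U_t-U_b}\geq e^{-1.26}>0.28>p_b,\\
 e^{6U_b}p_b&\geq0.255-0.18-0.21\,e^{1.08}\,\frac{1-e^{-0.6}}{4}>0.005,\\
 e^{4U_\tau}p_\tau&\geq0.07-0.255\,e^{0.6}\,\frac{1-e^{-1.08}}{6}>0.018 .
\end{align*}
None of the three conditions can therefore fail for $t\leq T$. Every term
on the right of (\ref{dual}) is non-negative, and we keep only
$p_tY_tG_t$.

Put $s=1+3t/158$, which runs from 1 to $s_T=2.120$. The bound on $p_t$ and
the equation for $Y_t$ give
\begin{equation*}
 \frac{p_tY_t}{Y_t(0)}\geq s^{-16/9}\Big(1-\frac{t}{395}\Big)^3
 \Big(1-\frac{6.6\,t}{710}\Big)^{13/99}
 \geq s^{-16/9}(1.49-0.49s).
\end{equation*}
Here the second factor was bounded by its tangent, $1-0.0076\,t$, and the
third by its chord, $1-0.0017\,t$.

The integrand $\gamma_iM_i^2$ in $G_t$ increases with $t$ for $i=1,2$ and
decreases for $i=3$. Relative to their values at $t=0$, the bino and wino
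parts of $G_t(t)$ are thus at least $1-t/T$, while the gluino part is at
most $1-t/T$. The gluino part is the worst case, and for all gaugino
masses $G_t(t)/G_t(0)\geq(s_T^2/s^2-1)/(s_T^2-1)$. The remaining integral
is a sum of powers:
\begin{equation*}
 \int_1^{s_T}s^{-16/9}(1.49-0.49s)\,\frac{s_T^2/s^2-1}{s_T^2-1}\,ds=0.215 .
\end{equation*}
Since $Y_t(0)\,dt\geq(0.64/3)\,ds$, Eq.~(\ref{dual}) yields, at $t=0$,
\begin{equation}
 I_t+0.255\,I_b+0.07\,I_\tau\geq0.045\,G_t .
\end{equation}
Combining this with (\ref{sum}) and (\ref{ewsb}),
\begin{equation*}
 0.09\,m_{\tilde t}^2\leq0.865\,I_t+0.07\,(3I_b+I_\tau)\leq1.075\,I_t .
\end{equation*}
Thus $\Lambda^2\geq0.2511\,m_{\tilde t}^2-m_Z^2/2$, which proves
(\ref{stop}) for $m_{\tilde t}\geq2$ TeV. The vanishing of the Higgs soft
masses at $M_{\rm bc}$ is essential. If they are left free, $\mu$ and
$m_L$ can both be small, and one reaches the wino-dominated region of
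Ref.~\cite{HYY}.

Let us now turn to the correlation with $b\to s\gamma$. The
$\tan\beta$-enhanced stop--higgsino amplitude is proportional to
$\mu A_t$, and in our convention it lowers the rate for $\mu A_t>0$
\cite{KMY}. To translate this into a statement on $M_3$, we need the sign
of $A_t$ when the gaugino masses have different signs. {\em Under the
conditions (\ref{yuk}),}
\begin{equation}
 |M_3|>0.6\,|M_2|+0.24\,|M_1|\quad\Longrightarrow\quad A_tM_3>0 .
 \label{At}
\end{equation}
In particular, it is enough that the gluino be the heaviest gaugino.

We again use adjoint weights. Let $(q_t,q_b,q_\tau)$ start from $(1,0,0)$
at $t=0$ and obey
\begin{equation*}
 \dot q_t=Y_t(q_b-6q_t),\quad
 \dot q_b=Y_b(q_t-6q_b+3q_\tau),\quad
 \dot q_\tau=Y_\tau(q_b-4q_\tau).
\end{equation*}
Differentiating $q_tA_t-q_bA_b+q_\tau A_\tau$ and writing
$\omega=q_t-q_b$, we obtain
\begin{equation}
 A_t(0)=\int_0^T\!\Big[\tfrac{16}{3}\,\omega\,\gamma_3M_3
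 +3(\omega+q_\tau)\gamma_2M_2
 +\tfrac{1}{15}(13\omega+6q_b+27q_\tau)\gamma_1M_1\Big]dt .
 \label{Aint}
\end{equation}
The off-diagonal coefficients in the equations for $q_f$ are non-negative,
so all $q_f\geq0$. As long as $q_b\leq0.115$, we have $q_t\leq1$ and
$q_\tau\leq0.115\,(1-e^{-0.6})/4<0.013$. These imply
$q_b\leq1.039\,(1-e^{-1.08})/6<0.115$, so the three bounds hold up to
$t=T$. Also $q_t\geq e^{-1.08}>0.339$, and hence $\omega>0.22$. Finally,
$Y_b\leq Y_t$ gives $\dot\omega\leq-Y_t(6q_t-7q_b)<0$.

With these bounds, (\ref{Aint}) gives
$\sgn(M_3)A_t(0)\geq\int_0^T\omega h\,dt$, where
\begin{equation*}
 h(t)=\tfrac{16}{3}\gamma_3|M_3(t)|-1.06\times3\gamma_2|M_2(t)|
 -1.37\times\tfrac{13}{15}\gamma_1|M_1(t)| .
\end{equation*}
Both $\omega$ and $h$ decrease with $t$. By Chebyshev's integral
inequality, $\int\omega h\,dt\geq T^{-1}\int\omega\,dt\int h\,dt$. From
(\ref{gauge}),
\begin{equation*}
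 \int_0^Th\,dt\geq0.939\,|M_3|-0.559\,|M_2|-0.219\,|M_1| ,
\end{equation*}
and (\ref{At}) follows.

Putting (\ref{main}) and (\ref{At}) together, we reach our main
conclusion. If $|\as|>a_*$ and the gluino satisfies the condition in
(\ref{At}), then
\begin{equation}
 \sgn\big[\as\,\mu A_t\big]=\sgn\big[M_1M_3\,(\mu^2-m_L^2)\big].
 \label{corr}
\end{equation}
The sign of $M_2$ does not appear. A positive $\as$ above the threshold,
together with a stop--higgsino loop that lowers $Br(b\to s\gamma)$,
selects $M_1M_3>0$ when the higgsino is heavier than the left-handed smuon
and $M_1M_3<0$ when it is lighter.

We note that (\ref{main}) is not special to no-scale models, since it
holds for any MSSM spectrum obeying (\ref{order}). It also weakens only
gradually if that condition is relaxed. Suppose that $m_R\leq|M_1|$ but
$|M_1|=\frac52\lambda m_L$ with $\lambda>1$. Because $F_b(x,1)$ decreases
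with $x$, Eq.~(\ref{Plow}) holds with $0.00325$ replaced by
$0.00325/\lambda^3$. By (\ref{max}), the rule then holds with threshold
$\lambda^{3/2}a_*$. This form can be applied when two-loop running from a
very heavy gluino lowers $m_L$.

Finally, let us discuss what present and future data imply. For
$m_{\tilde t}\geq5$ TeV and $\tan\beta\leq50$, or for
$m_{\tilde t}\geq3$ TeV and $\tan\beta\leq18$, Eq.~(\ref{stop}) gives
$a_*\leq8.5\times10^{-10}$. This is less than twice the error in
(\ref{data}). In these ranges, any SUSY contribution large enough to be
seen at 2-$\sigma$ with the present precision has the sign $\sigma$, for
all gaugino mass ratios. With the dispersive value of $\Delta a_\mu$,
every such model with $\sigma=-1$ would fall short by at least 3.9
standard deviations. The value (\ref{data}), however, is compatible with
zero and determines no sign. Nor does the agreement in $b\to s\gamma$
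select a sign once the stops and the charged Higgs boson are heavy enough
to decouple. If an improved standard-model prediction uncovers a deviation
larger than $a_*$, it will determine the sign of $M_1\mu(\mu^2-m_L^2)$.

{\em Note on the approximations:} The inequalities above are proved for
the amplitude (\ref{amu}) and the one-loop RG equations. The resummed
correction to the muon Yukawa coupling \cite{Marchetti} multiplies $N$ by
$1/(1+\Delta_\mu)$, and the leading QED logarithm \cite{DG} reduces it by
somewhat less than 10\%. Neither affects the signs for $|\Delta_\mu|<1$.
We have not bounded the other two-loop terms, the terms without
$\tan\beta$ enhancement, or those of higher order in $m_Z$. They can
matter for small $\tan\beta$, for superparticles near the weak scale, or
where the leading terms nearly cancel. Equation~(\ref{corr}) concerns the
stop--higgsino amplitude only. To extract its sign from a measured
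$b\to s\gamma$ rate, the charged-Higgs, wino and gluino loops must also be
included.

\end{document}
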